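\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{addendum}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\IIo}{\mathring{II}}
\newcommand{\I}{\textup{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Scalar invariants via the ambient Minkowski metric]{Scalar invariants of surfaces in conformal 3-sphere via a formula for the Minkowski metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a surface in the 3-sphere without umbilical points, Qing, Wang and Zhong attach a homogeneous 4-surface in Minkowski 5-spacetime. They show that its scalar invariants, restricted to the light cone, are scalar conformal invariants of the surface up to powers of $|\IIo|^2$. We give a short proof in which the geometry of the 4-surface is never computed. Instead we write the surrounding Minkowski metric by one formula, which makes sense for a surface in any Riemannian 3-manifold, and apply the definition of a scalar invariant.
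\end{abstract}
\maketitle

\section{Introduction}

The local scalar invariants of a Riemannian metric can be listed by contracting covariant derivatives of its curvature. It is much harder to decide which of them depend only on the conformal class. Fefferman and Graham \cite{FG1,FG2} approached this by placing a conformal manifold, as a null cone, in a Lorentzian space with dilations. Invariants of that space restrict to homogeneous functions on the cone, and homogeneity is conformal invariance. In any construction of this kind one must then show that the restriction is given by a universal formula in a representative metric.

In this paper we revisit the construction of Qing, Wang and Zhong \cite{QWZ} for a surface $\hat x:M^2\to\Sp^3$ with no umbilical point. A metric $g=\lambda^2g_0$ in the round conformal class lifts $\hat x$ to the null vector $y_\lambda=\lambda(1,\hat x)\in\R^{1,4}$. The conformal Gauss map $\xi$ of Blaschke \cite{Bl} and Bryant \cite{Bry} determines a second null vector $y^*_\lambda$, and the two sweep out the associate 4-surface
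$$
\tilde x=\alpha y_\lambda+\alpha\rho\,y^*_\lambda .
$$
The main theorem of that paper \cite[Theorem 4.3.2]{QWZ} says that, for every scalar invariant $\I$ of order $k$,
$$
\I(\tilde x)|_{\rho=0}=\alpha^{-k}\,|\IIo|^{-2m}\,\I_c(\hat x,g)
$$
for some integer $m$ and some scalar conformal invariant $\I_c$. Here $\IIo$ is the traceless second fundamental form of $\hat x$ in the metric $g$. We reprove this as Theorem \ref{main}.

The original proof works inside $\tilde x$. It reduces $\I$ to complete contractions by Weyl's theorem and computes the two fundamental forms of $\tilde x$ from those of the surface $\xi$. It then converts each ingredient into curvatures of $g$ and $\hat x$. The longest step is the conversion of the tensor $\Omega^*_\lambda=-\la d\xi,dy^*_\lambda\ra$.

Our starting point is that $\I$ is by definition a polynomial in the derivatives of the \emph{surrounding} metric, in any coordinates that straighten the hypersurface. So it is enough to exhibit one good coordinate system. We find coordinates $(a,b,u^1,u^2,s)$ on $\R^{1,4}$ in which $\tilde x$ is $\{s=0\}$ and the Minkowski metric is
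$$
|\nabla V+a\,d\hat x-bP\,d\hat x|^2-2\big(da-P(V,d\hat x)\big)\big(db+g(V,d\hat x)\big),
\qquad V=bW+s\n .
$$
Here $P$ is the Schouten tensor of $g$, $\n$ is the unit normal of $\hat x$, and $W$ is an explicit vector field whose only denominator is $|\IIo|^2$. The universal formula can be read off from this. The fundamental forms of $\tilde x$, the tensor $\Omega^*_\lambda$, isothermal and Fermi coordinates, and Weyl's theorem are not needed. We use only the Gauss equation and the conformal transformation law of the shape operator.

The tools are classical. Lemma \ref{structure} belongs to the theory of conformally flat manifolds in the light cone \cite{Bri,AD}. Its formula is the tractor connection of Thomas and of Bailey, Eastwood and Gover \cite{BEG}, and $\xi$ is the normal tractor (cf.\ \cite[\S2.2.5]{Ma}). The closing homogeneity argument is that of \cite{FG1,QWZ}. What we add is the use of the displayed metric in place of the geometry of $\tilde x$. Among related works, Zhong \cite{Z} studies associate hypersurfaces in the Fefferman--Graham ambient space, and Gover and Waldron \cite{GW} obtain hypersurface invariants from the singular Yamabe problem. The papers \cite{CGK,CKLTY} use a different, formally minimal, homogeneous extension.

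Umbilical points cause no trouble for $\I_c$, which is defined and conformally invariant there too. In the Appendix, which the main proof does not use, we observe that the same $\I_c$ is conformally invariant for surfaces in every Riemannian 3-manifold.

\section{The associate surfaces in $\R^{1,4}$}

In this section we fix notation, recall the associate surface, and derive the structure equations of the 3-sphere in the light cone. All questions are local, so we treat immersed surfaces as embedded.

\subsection{Surfaces in a 3-manifold}

Let $\hat x:M^2\to(N^3,g)$ be a surface with unit normal $\n$ in a Riemannian 3-manifold. We write
$$
A=-\nabla\n,\qquad H=\tfrac12\tr A,\qquad \Ao=A-H\,\mathrm{Id},\qquad |\IIo|^2=\tr\Ao^2 .
$$
The Schouten tensor $P=\mathrm{Ric}-\frac14\mathrm{Scal}\,g$ of $N$ is regarded both as a bilinear form and as an endomorphism. When $g$ is replaced by $\lambda^2g$,
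\begin{equation}\label{change}
\n\mapsto\lambda^{-1}\n,\qquad H\mapsto\lambda^{-1}\big(H-\n(\log\lambda)\big),\qquad \Ao\mapsto\lambda^{-1}\Ao .
\end{equation}

\subsection{Conformal Gauss maps and associate surfaces}

Let $\R^{1,4}$ carry the product $\la(t,x),(t',x')\ra=-tt'+x\cdot x'$. Suppose that $\hat x:M^2\to\Sp^3\subset\R^4$ has no umbilical point, and let the subscript $0$ refer to the round metric $g_0$. The conformal Gauss map is the unit vector
$$
\xi=H_0(1,\hat x)+(0,\n_0),\qquad\text{with}\quad d\xi(v)=dH_0(v)(1,\hat x)-(0,\Ao_0v).
$$
Since $\Ao_0$ is invertible, $\xi$ and $d\xi(TM)$ span a spacelike 3-space. Its orthogonal complement is a Lorentzian plane. This plane contains the null vector $y_\lambda=\lambda(1,\hat x)$, for any positive function $\lambda$ on $\Sp^3$. Hence there is a unique $y^*_\lambda$ with
\begin{equation}\label{ystar}
\la y^*_\lambda,y^*_\lambda\ra=0,\quad \la y^*_\lambda,y_\lambda\ra=-1,\quad
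\la y^*_\lambda,\xi\ra=0,\quad \la y^*_\lambda,d\xi\ra=0 .
\end{equation}

\begin{definition}[\cite{QWZ}]
The associate surface of $\hat x$, parametrized by means of $\lambda^2g_0$, is
$$
\tilde x_\lambda(\alpha,\rho,p)=\alpha y_\lambda(p)+\alpha\rho\,y^*_\lambda(p),\qquad \alpha>0,\ p\in M .
$$
\end{definition}

We only need $\rho$ near $0$. Since $\tilde x_\lambda$ is orthogonal to $\xi$ and $d\xi$, we have $\la d\tilde x_\lambda,\xi\ra=0$, and we take $\xi$ as its unit normal. Uniqueness in \eqref{ystar} gives $y^*_\lambda=\lambda^{-1}y^*_1$. So $\lambda$ affects only the parametrization:
\begin{equation}\label{reparam}
\tilde x_\lambda(\alpha,\rho,p)=\tilde x_1\big(\lambda(p)\alpha,\ \lambda(p)^{-2}\rho,\ p\big).
\end{equation}

\subsection{The 3-sphere in the light cone}

Let $g=\lambda^2g_0$. The map $Y(x)=\lambda(x)(1,x)$ from $\Sp^3$ to $\R^{1,4}$ satisfies $\la Y,Y\ra=0$ and $\la dY,dY\ra=g$. So it is an isometric embedding, and $Y$ is a null normal to it. Let $Z$ be the other null normal, with $\la Y,Z\ra=-1$. For $a,b\in\R$ and $V\in T_x\Sp^3$ put
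$$
[a,V,b]=aY+dY(V)+bZ\in\R^{1,4}.
$$
Then
\begin{equation}\label{product}
\la[a,V,b],[a',V',b']\ra=g(V,V')-ab'-a'b .
\end{equation}

\begin{lemma}\label{structure}
Suppose that $x\in\Sp^3$, $V\in T_x\Sp^3$ and $a,b\in\R$ depend smoothly on some parameters. Then
\begin{equation}\label{connection}
d[a,V,b]=\big[\,da-P(V,dx),\ \ \nabla V+a\,dx-bP\,dx,\ \ db+g(V,dx)\,\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the vector-valued second fundamental form of $Y$. Differentiating $\la dY,Y\ra=0$ gives $\la B,Y\ra=-g$. So $B=gZ-QY$ for a symmetric tensor $Q$. The traced Gauss equation, in an orthonormal frame $e_i$, reads
\begin{align*}
\mathrm{Ric}(v,v')&=\sum_i\Big(\la B(v,v'),B(e_i,e_i)\ra-\la B(v,e_i),B(v',e_i)\ra\Big)\\
&=(\tr Q)\,g(v,v')+3Q(v,v')-2Q(v,v').
\end{align*}
Thus $\mathrm{Scal}=4\tr Q$ and $Q=P$. Next, $dZ$ is orthogonal to $Y$ and $Z$, and $\la dZ,dY\ra=-\la Z,B\ra=-P$. Therefore
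$$
d\big(dY(V)\big)=dY(\nabla V)+g(V,dx)Z-P(V,dx)Y,\qquad dZ=-dY(P\,dx),
$$
and \eqref{connection} follows from the product rule.
\end{proof}

\section{The Minkowski metric near the associate surfaces}

In this section we attach a Lorentzian 5-metric to a surface in any Riemannian 3-manifold. We then identify it with the Minkowski metric when the 3-manifold is $(\Sp^3,\lambda^2g_0)$.

\subsection{The metric $G$}

Suppose that $\hat x:M^2\to(N^3,g)$ has no umbilical point. As $\Ao$ is a traceless endomorphism of a plane, $\Ao^2=\frac12|\IIo|^2\,\mathrm{Id}$. Define a 1-form $\theta$ on $M$, a tangent vector field $w$, and a vector field $W$ along $M$ by
\begin{equation}\label{W}
\theta=dH-P(\n,d\hat x),\qquad w=\Ao^{-1}\theta^\sharp=\frac{2\Ao\,\theta^\sharp}{|\IIo|^2},\qquad W=H\n-w .
\end{equation}
On $\R^+\times\R\times M\times\R$, with points $(a,b,p,s)$, put $V=bW+s\n$ and
\begin{equation}\label{G}
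G=|\nabla V+a\,d\hat x-bP\,d\hat x|^2-2\big(da-P(V,d\hat x)\big)\big(db+g(V,d\hat x)\big),
\end{equation}
where $\nabla V=W\,db+\n\,ds+b\nabla W+s\nabla\n$.

\begin{lemma}\label{nondegenerate}
The tensor $G$ is a Lorentzian metric near $\{b=s=0\}$. On that set, for any coordinates $(u^1,u^2)$ on $M$, its matrix in the coordinates $(a,b,u^1,u^2,s)$ satisfies
$$
\det G=-a^4\det(g_{ij})_{i,j\le2},\qquad G^{ss}=1 .
$$
\end{lemma}

\begin{proof}
At $b=s=0$ we have
$$
G=g_{ij}\eta^i\eta^j+(\eta^3)^2-2\,da\,db,\qquad \eta^i=a\,du^i-w^i\,db,\quad \eta^3=ds+H\,db .
$$
The coframe $(da,db,\eta^1,\eta^2,\eta^3)$ comes from the coordinate coframe by a triangular matrix of determinant $a^2$. This gives the signature and $\det G$. The covector $db$ is null and orthogonal to $\eta^3$, so $ds=\eta^3-H\,db$ has length one.
\end{proof}

\subsection{The case of the 3-sphere}

\begin{proposition}\label{isometry}
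Suppose that $(N,g)=(\Sp^3,\lambda^2g_0)$. Near $\{b=s=0\}$ the map
$$
\Phi(a,b,p,s)=[a,\ bW+s\n,\ b]
$$
is a local isometry from $G$ to $\R^{1,4}$. It takes $\{s=0\}$ to the associate surface, the side $s>0$ to the side of $\xi$, and $(1,0,p,0)$ to $\tilde x_\lambda(1,0,p)$.
\end{proposition}

\begin{proof}
By \eqref{product} and \eqref{connection} we have $\la d\Phi,d\Phi\ra=G$. So $\Phi$ is a local isometry by Lemma \ref{nondegenerate}.

Since $dY(\n)=(0,\n_0)+\n_0(\log\lambda)(1,\hat x)$, the law \eqref{change} gives $\xi=[H,\n,0]$. Then \eqref{connection} gives
$$
d\xi(v)=[\theta(v),-\Ao v,0].
$$
Also $y_\lambda=[1,0,0]$. From \eqref{W} we have $g(W,\n)=H$ and $g(W,\Ao v)=-\theta(v)$. By \eqref{product}, the vector $[\frac12|W|^2,W,1]$ therefore satisfies \eqref{ystar}, and so it equals $y^*_\lambda$. Hence
$$
\tilde x_\lambda(\alpha,\rho,p)=\Phi\big(\alpha+\tfrac12\alpha\rho|W|^2,\ \alpha\rho,\ p,\ 0\big),
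$$
and this change of variables has Jacobian $\alpha\ne0$. Finally, $\la\partial_s\Phi,\xi\ra=1$.
\end{proof}

\begin{remark}
The formula for $y^*_\lambda$ in \cite[Lemma 2.6.1]{QWZ} has $dH$ in place of $\theta$. The two agree for the round metric. For general $\lambda$ the term $P(\n,d\hat x)$ is needed.
\end{remark}

\section{Scalar invariants of surfaces in conformal round 3-sphere}

In this section we recall what scalar invariants are and prove the main theorem.

\subsection{Scalar invariants of hypersurfaces}

Fix a dimension $d$ and a signature. Let $M$ be a hypersurface in a pseudo-Riemannian manifold $(N^d,g)$, with a chosen spacelike unit normal $\n$. Coordinates $(u^1,\dots,u^d)$ are \emph{adapted} if $M=\{u^d=0\}$ and $du^d(\n)>0$.

\begin{definition}\label{invariant}
A \emph{polynomial expression} is a fixed real polynomial in
$$
\partial^\beta g_{\mu\nu}\quad(|\beta|\ge0),\qquad (\det g_{\mu\nu})^{-1},\qquad (g^{dd})^{-1/2},
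$$
evaluated on $M$ in adapted coordinates. It is a \emph{scalar invariant} $\I(M,g)$ if its value never depends on the choice of adapted coordinates. It has \emph{order} $k$ if $\I(M,\kappa^2g)=\kappa^{-k}\I(M,g)$ for all constants $\kappa>0$.
\end{definition}

The variable $(g^{dd})^{-1/2}$ normalizes the normal. It is not listed in \cite[Definition 4.1.1]{QWZ}, but the examples given there, starting with the mean curvature, require it. Each monomial scales by a power of $\kappa$, so every invariant is a sum of invariants that have an order.

\begin{definition}
A scalar invariant $\I_c$ of surfaces in Riemannian 3-manifolds is a \emph{scalar conformal invariant of order $\ell$} in the conformal round 3-sphere if
$$
\I_c(\hat x,\lambda^2g_0)=\lambda^{-\ell}\,\I_c(\hat x,g_0)
$$
for all surfaces $\hat x$ in $\Sp^3$ and all positive functions $\lambda$.
\end{definition}

\subsection{Scalar invariants of the associate surface on the light cone}

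\begin{theorem}[Qing--Wang--Zhong]\label{main}
Suppose that $\I$ is a scalar invariant of order $k$ of timelike hypersurfaces in Lorentzian 5-manifolds. Then there are an integer $m$ and a scalar conformal invariant $\I_c$ of order $k+2m$ with the following property. For every immersed surface $\hat x:M^2\to\Sp^3$ with no umbilical point and every metric $g=\lambda^2g_0$, the associate surface in $\R^{1,4}$ satisfies
\begin{equation}\label{claim}
\I(\tilde x_\lambda)|_{\rho=0}=\alpha^{-k}\,|\IIo|^{-2m}\,\I_c(\hat x,g),
\end{equation}
where $|\IIo|^2$ is taken in the metric $g$.
\end{theorem}

\begin{proof}
For a surface without umbilical points in any Riemannian 3-manifold $(N,g)$, let $J(g)(p)$ be the value of $\I(\{s=0\},G)$ at $(1,0,p,0)$. Since $G$ was defined without coordinates, $J(g)$ does not depend on coordinates.

We first determine the form of $J$ in adapted coordinates $(u^1,u^2,u^3)$ on $N$. The polynomial expressions form a ring closed under $\partial_1$ and $\partial_2$. It contains $g^{\mu\nu}$, the Christoffel symbols, $P_{\mu\nu}$, and
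$$
\n^\mu=(g^{33})^{-1/2}g^{3\mu},\qquad \big(\det(g_{ij})_{i,j\le2}\big)^{-1}=(g^{33}\det g_{\mu\nu})^{-1}.
$$
Hence it contains $H$, $|\IIo|^2$ and the components of $\Ao$ and $\theta^\sharp$. Adjoining $|\IIo|^{-2}$ gives a ring $\mathcal R$, still closed under $\partial_1$ and $\partial_2$, which contains the components of $W$ by \eqref{W}.

By \eqref{G}, the components of $G$ in the coordinates $(a,b,u^1,u^2,s)$ are polynomials in $a,b,s$ with coefficients in $\mathcal R$. So all their partial derivatives at $(a,b,s)=(1,0,0)$ lie in $\mathcal R$. By Lemma \ref{nondegenerate}, so do $(\det G)^{-1}$ and $(G^{ss})^{-1/2}$. As $\I$ is a polynomial in these quantities, $J\in\mathcal R$.

Choose $m$ so that $|\IIo|^{2m-2}J$ is a polynomial expression, and let $\I_c$ be that expression multiplied by $|\IIo|^2$. Then $\I_c$ vanishes at umbilical points and equals $|\IIo|^{2m}J$ elsewhere. So it is independent of coordinates on every surface, that is, it is a scalar invariant.

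Now let $g=\lambda^2g_0$. By Proposition \ref{isometry}, $J(g)(p)=\I(\tilde x_\lambda)(1,0,p)$. The dilation of $\R^{1,4}$ by $\kappa$ multiplies the metric by $\kappa^2$ and acts on the associate surface by $\alpha\mapsto\kappa\alpha$. Since $\I$ has order $k$, we get
\begin{equation}\label{homogeneous}
\I(\tilde x_\lambda)(\alpha,0,p)=\alpha^{-k}J(g)(p),
\end{equation}
which is \eqref{claim}. By \eqref{reparam}, and by \eqref{homogeneous} for the round metric,
$$
J(g)(p)=\I(\tilde x_1)(\lambda(p),0,p)=\lambda(p)^{-k}J(g_0)(p).
$$
Together with \eqref{change}, this gives $\I_c(\hat x,g)=\lambda^{-k-2m}\,\I_c(\hat x,g_0)$ away from umbilical points. At umbilical points both sides vanish.
\end{proof}

\begin{remark}
One may read Definition \ref{invariant} as asking for coordinate independence only for the metrics at hand, namely the Minkowski metric for $\I$ and the metrics $\lambda^2g_0$ for $\I_c$. The proof applies to this reading as well, with $(N,g)=(\Sp^3,\lambda^2g_0)$ throughout, because $G$ is then locally the Minkowski metric.
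\end{remark}

\appendix

\section{Surfaces in a general conformal 3-manifold}

For any Riemannian 3-manifold $(N,g)$, regard the triples $[a,V,b]$ as elements of the bundle $\R\oplus TN\oplus\R$. Give it the metric \eqref{product} and the connection $D$ defined by the right side of \eqref{connection}. We use the conformal invariance of the tractor bundle \cite[\S2]{BEG}, which in our notation is the following statement. With $\Upsilon=\operatorname{grad}_g\log\lambda$, the bundle map
$$
T[a,V,b]=\Big[\lambda^{-1}\big(a-g(\Upsilon,V)+\tfrac12b|\Upsilon|^2\big),\ \lambda^{-1}(V-b\Upsilon),\ \lambda b\Big]
$$
carries the metric and connection built from $g$ to those built from $\lambda^2g$.

\begin{addendum}
The invariant $\I_c$ constructed in the proof of Theorem \ref{main} satisfies $\I_c(\hat x,\lambda^2g)=\lambda^{-k-2m}\,\I_c(\hat x,g)$ for every surface in every Riemannian 3-manifold.
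\end{addendum}

\begin{proof}
As before, it suffices to show that $J(\lambda^2g)=\lambda^{-k}J(g)$ away from umbilical points. Put $\xi=[H,\n,0]$, so that $D_v\xi=[\theta(v),-\Ao v,0]$. The vectors orthogonal to all $D_v\xi$ are exactly the $\Phi=[a,bW+s\n,b]$. They form a bundle $E$ over $M$, on whose total space $s=\la\Phi,\xi\ra$ and $G=\la D\Phi,D\Phi\ra$.

By \eqref{change}, $T$ takes the $\xi$ of $g$ to the $\xi$ of $\lambda^2g$. It therefore identifies the data $(E,s,G)$ of the two metrics. Since $T[\lambda,0,0]=[1,0,0]$, the number $J(\lambda^2g)(p)$ is the value of $\I(\{s=0\},G)$ at $(\lambda(p),0,p,0)$, with $G$ built from $g$. Multiplying $(a,b,s)$ by a constant $\kappa$ multiplies $G$ by $\kappa^2$, so this value is $\lambda(p)^{-k}J(g)(p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} A. Asperti and M. Dajczer, \emph{Conformally flat Riemannian manifolds as hypersurfaces of the light cone}, Canad. Math. Bull. 32 (1989), 281--285.

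\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.

\bibitem{Bl} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie III}, Springer, Berlin, 1929.

\bibitem{Bri} H. W. Brinkmann, \emph{On Riemann spaces conformal to Euclidean space}, Proc. Nat. Acad. Sci. USA 9 (1923), 1--3.

\bibitem{Bry} R. L. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. 20 (1984), 23--53.

\bibitem{CGK} J. S. Case, C. R. Graham and T.-M. Kuo, \emph{Extrinsic GJMS operators for submanifolds}, arXiv:2306.11294.

\bibitem{CKLTY} J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, \emph{Local and global conformal invariants of submanifolds}, arXiv:2604.08372.

\bibitem{FG1} C. Fefferman and C. R. Graham, \emph{Conformal invariants}, Ast\'erisque, hors s\'erie (1985), 95--116.

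\bibitem{FG2} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math. Studies 178, Princeton University Press, 2012.

\bibitem{GW} A. R. Gover and A. Waldron, \emph{Conformal hypersurface geometry via a boundary Loewner--Nirenberg--Yamabe problem}, arXiv:1506.02723.

\bibitem{Ma} D. Martino, \emph{A duality theorem for a four-dimensional Willmore energy}, arXiv:2308.11433.

\bibitem{QWZ} J. Qing, C. Wang and J. Zhong, \emph{Scalar invariants of surfaces in the conformal 3-sphere via Minkowski spacetime}, Pacific J. Math. 286 (2017), 153--190. Statement numbers and formulas are quoted from arXiv:1602.08076.

\bibitem{Z} J. Zhong, \emph{Scalar conformal invariants of hypersurfaces}, Ph.D. thesis, University of California, Santa Cruz, 2016.

\end{thebibliography}

\end{document}
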